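\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Tropically multiplicative functionals\\ on plurisubharmonic singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $\F$ be the Cegrell class of a bounded hyperconvex domain in $\C^n$, $n\ge2$. We prove that every real functional on $\F$ that takes sums to sums and increases with the singularity is a Lelong--Demailly number $\nu(\cdot,\vph)$, for a unique $\vph\in\F$ whose Monge--Amp\`ere measure is carried by a pluripolar set. No continuity is assumed. In particular, this parametrizes all solutions of $(dd^c\vph)^n=\delta_\zeta$ in $\F$. The indecomposable solutions are shown to be those whose relative types are tropically linear. They realize all centered valuations that satisfy an Izumi bound, but not all of them come from valuations. We construct one that is a maximal weight with zero Lelong number, and another whose Lelong--Demailly numbers and relative types vanish for all weights with isolated singularity.
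\end{abstract}

\section{Introduction}

Singularities of plurisubharmonic functions are usually described by numbers, such as the Lelong number, Kiselman's directional numbers, or the orders along exceptional divisors. Each of these is a functional $\ell$ that grows when the function becomes more singular and satisfies
$$\ell(u+v)=\ell(u)+\ell(v),\qquad \ell(\max\{u,v\})=\min\{\ell(u),\ell(v)\}.$$
Following \cite{R1}, we call the first property {\it tropical multiplicativity}, the second {\it tropical additivity}, and the two together {\it tropical linearity}. One would like to know all the invariants that have these properties.

For tropical additivity, the answer was found by Rashkovskii \cite[Theorem 4.3]{R1}. Under semicontinuity and nondegeneracy assumptions, such a functional is the relative type $\sigma(\cdot,\vph)$ with respect to a maximal weight $\vph$. He also proposed to use the tropically linear types in the study of valuations in higher dimensions; see also \cite{R2}. On the multiplicative side, Demailly's generalized Lelong numbers \cite{D1}
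\begin{equation}\label{eq:LD}
\nu(u,\vph)=\int_{\{\vph=-\infty\}}dd^cu\wedge(dd^c\vph)^{n-1}
\end{equation}
give a large supply of examples. To our knowledge, converse statements have been available only where the question reduces to convex geometry or to valuations. For multicircled singularities, it is a Minkowski problem for coconvex sets \cite{S}. For tame weights, (\ref{eq:LD}) is an average of valuations \cite{FJ}, \cite{BFJ1}, and in dimension two the averaging measure determines the valuative data of the weight.

Valuations cannot give the general answer. C.~Li \cite{Li} showed that they do not determine the residual Monge--Amp\`ere mass. Recently, L.~Li and Xia \cite{LX} disproved the zero mass conjecture by constructing a maximal weight $\vph$ with zero Lelong number. For that weight, $\nu(\vph,\vph)>0$ although every valuation vanishes on $\vph$.

Our main result (Theorem~\ref{theo:main}) is that Demailly's construction nevertheless gives everything. Let $\F$ be the Cegrell class of a bounded hyperconvex domain. {\sl Every real-valued, tropically multiplicative functional on $\F$ that increases with the singularity has the form (\ref{eq:LD}), for exactly one $\vph\in\F$ whose Monge--Amp\`ere measure is carried by a pluripolar set.} The singularities need not be isolated, and semicontinuity is a conclusion rather than a hypothesis. The theorem can also be read as a statement on the Dirichlet problem for pluripolar measures \cite{ACCP}, whose solutions are far from unique. It identifies the data for which there is both existence and uniqueness. In particular, the solutions of $(dd^c\vph)^n=\delta_\zeta$ in $\F$ correspond bijectively to the functionals of norm one centered at $\zeta$.

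This leads to a description of the tropically linear functionals. They correspond to the indecomposable functions $\vph$, which are exactly those whose relative type is proportional to the Lelong--Demailly number (Theorem~\ref{theo:linear}). A centered valuation turns out to be a relative type if and only if it is bounded by a multiple of the order of vanishing (Corollary~\ref{cor:val}). Such a realization was known for quasimonomial valuations \cite{FJ}, \cite{BFJ1} and for the valuations studied in \cite{BGMY}.

We then show that there are tropically linear functionals of a transcendental nature (Theorem~\ref{theo:exotic}). One is the type relative to a maximal weight with zero Lelong number. Another is given by a solution of $(dd^c\vph)^n=\delta_0$ for which not only the Lelong number, but all Lelong--Demailly numbers and relative types with respect to weights with isolated singularity are zero. Hence the two greenifications introduced in \cite{R1}, which agree for isolated singularities and for divisors, are different in general.

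The proof of the main theorem follows the variational scheme of \cite{BB}, \cite{BBGZ}, \cite{ACC}, \cite{BFJ2}. Those arguments do not apply directly, because the relevant measure lives inside the polar set and a general functional is not given by a measure on the domain. The main new point is an inequality for subtracting one singularity from another (Lemma~\ref{lem:sub}). It is uniform enough to yield both the Euler--Lagrange equation and the semicontinuity of the functional.

\medskip
Section~\ref{sec:prelim} collects the facts we use on the Cegrell class and on Green functions. Multiplicative functionals are introduced in Section~\ref{sec:def}, and the representation theorem is proved in Section~\ref{sec:repr}. Section~\ref{sec:lin} treats tropical linearity and valuations. The examples are constructed in Section~\ref{sec:exotic}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $D$ is a bounded hyperconvex domain in $\C^n$, $n\ge2$, and $PSH^-(D)$ is the cone of nonpositive plurisubharmonic functions on $D$. We normalize $d^c$ by $(dd^c\log|z|)^n=\delta_0$. For $t>0$ we write $u_t=\max\{u,-t\}$. In a list of arguments, $u^k$ means $u$ repeated $k$ times.

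\subsection{The Cegrell class}

Let $\E_0$ consist of the bounded $u\in PSH^-(D)$ with zero boundary values and finite mass
$$M(u)=\int_D(dd^cu)^n.$$
The class $\F$ consists of the limits of decreasing sequences in $\E_0$ with bounded masses. We use the following facts from \cite{C}.

The class $\F$ is a convex cone. If $u\in\F$ and $u\le v\in PSH^-(D)$, then $v\in\F$ and $M(v)\le M(u)$. The limit of a decreasing sequence in $\F$ with bounded masses is in $\F$. Each $u\in\F$ is the limit of a decreasing sequence in $\E_0\cap C(\overline D)$; we refer to this as {\it continuous approximation}.

For $u_1,\dots,u_n\in\F$, the measure $dd^cu_1\wedge\dots\wedge dd^cu_n$ is well defined and depends locally and multilinearly on the functions. Its total mass is at most $\prod M(u_k)^{1/n}$, so $M^{1/n}$ is subadditive. These measures and their total masses converge along decreasing sequences.

Integration by parts is valid in $\F$. Therefore
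$$[u_0,\dots,u_n]=\int_D(-u_0)\,dd^cu_1\wedge\dots\wedge dd^cu_n$$
is symmetric in its entries. It follows that the bracket grows when an entry is decreased, is finite if one entry is bounded, and is continuous along decreasing sequences. If one of $a_2,\dots,a_n\in\F$ is bounded, then
\begin{equation}\label{eq:psd}
(x,y)\mapsto[x,y,a_2,\dots,a_n]\ \text{ is positive semidefinite on }\F-\F .
\end{equation}

B\l ocki's inequality \cite{Bl1} states that
\begin{equation}\label{eq:blocki}
\int_D(-u)^n(dd^cv)^n\le n!\,\|v\|_\infty^n\,M(u)
\end{equation}
for $u\in\F$ and bounded $v\in PSH^-(D)$. In particular, $M(u)=0$ only for $u=0$. If $u_j\to u$ in $L^1_{loc}$, then $(\sup_{k\ge j}u_k)^*$ decreases to $u$, so $M$ is lower semicontinuous. Together with (\ref{eq:blocki}), this shows that
$$\F_1=\{u\in\F:\ M(u)\le1\}$$
is compact in $L^1_{loc}(D)$.

\subsection{Residual masses}

Let $E$ be a pluripolar Borel set, and let $u,v,u_k\in\F$. By \cite[Lemmas 4.1 and 4.4]{ACCP},
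\begin{equation}\label{eq:holder}
\int_Edd^cu_1\wedge\dots\wedge dd^cu_n\le\prod_k\Big(\int_E(dd^cu_k)^n\Big)^{1/n},
\end{equation}
and, with $T=dd^cu_2\wedge\dots\wedge dd^cu_n$,
\begin{equation}\label{eq:mono}
\int_Edd^cv\wedge T\le\int_Edd^cu\wedge T\qquad\text{if }u\le v+C\text{ in }D.
\end{equation}
The measure $(dd^cu)^n$ does not charge pluripolar subsets of $\{u>-\infty\}$ \cite{C}. Hence the left hand side of (\ref{eq:holder}) has the same value for all $E$ that contain one of the sets $\{u_k=-\infty\}$. We denote this value by $e(u_1,\dots,u_n)$; it is symmetric and multilinear. The {\it residual mass} and the {\it Lelong--Demailly number} are
$$\tau(u)=e(u^n),\qquad \nu(u,\vph)=e(u,\vph^{n-1}).$$
The latter agrees with (\ref{eq:LD}). Put $w=u+v$ and $e_k=e(u^k,v^{n-k})$. Then $e_k=\lim_{t\to\infty}t^{-1}[w_t,u^k,v^{n-k}]$, so (\ref{eq:psd}) gives
\begin{equation}\label{eq:logconv}
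e_k^2\le e_{k-1}e_{k+1},\qquad 0<k<n.
\end{equation}

\subsection{Green functions}

We call
$$\G=\{\vph\in\F:\ \tau(\vph)=M(\vph)\}$$
the class of {\it generalized Green functions}. These are the functions in $\F$ whose Monge--Amp\`ere measure is carried by a pluripolar set.

A {\it weight} at $\zeta\in D$ is a plurisubharmonic germ with value $-\infty$ at $\zeta$ that is locally bounded outside $\zeta$. Let $G_\zeta$ be the pluricomplex Green function with pole $\zeta$. Gluing with a multiple of $G_\zeta$ shows that each weight coincides near $\zeta$, up to a constant, with a function in $\F$ that is locally bounded on $D\setminus\{\zeta\}$.

A weight $\phi$ is {\it maximal}, $\phi\in MW_\zeta$, if $(dd^c\phi)^n=0$ outside $\zeta$. We recall the following from \cite{R1}. The Green--Zahariuta function $G_\phi$ is the largest function in $PSH^-(D)$ that is at most $\phi+O(1)$ near $\zeta$. It has zero boundary values, equals $\phi+O(1)$ near $\zeta$, and its Monge--Amp\`ere measure is a positive multiple of $\delta_\zeta$. Thus $G_\phi\in\G$. The {\it relative type} $\sigma(u,\phi)=\liminf_{z\to\zeta}u(z)/\phi(z)$ of $u\in PSH^-(D)$ is the largest $c\ge0$ with $u\le cG_\phi$.

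The Monge--Amp\`ere measure of $\max\{G_\phi,-t\}$ is carried by $\{G_\phi\le-t\}$. By the domination principle, for $u\in PSH^-(D)$ and $a>0$,
\begin{equation}\label{eq:MP}
u\le-at\ \text{ on }\{G_\phi\le-t\}\quad\Longrightarrow\quad u\le a\max\{G_\phi,-t\}\ \text{ in }D.
\end{equation}

\section{Definition and elementary properties of multiplicative functionals}\label{sec:def}

A function $\ell:\F\to\mathbb R$ will be called a {\it multiplicative functional} if
\begin{enumerate}
\item[(M1)] $\ell(u+v)=\ell(u)+\ell(v)$;
\item[(M2)] $\ell(u)\ge\ell(v)$ whenever $u\le v+C$ in $D$ for some constant $C$.
\end{enumerate}
It is {\it centered at} $\zeta$ if $\ell(u)\ge\ell(v)$ whenever $u\le v+O(1)$ near $\zeta$. Its {\it norm} is $\|\ell\|=\sup_{\F_1}\ell$.

Two envelopes will be useful. For $u\in\F$, $t>0$ and an open ball $B\Subset D$, let $P_tu$ be the largest function in $PSH^-(D)$ below $u+t$, and let $R_Bu$ be the largest one that is below $u$ on $B$. Then $u\le P_tu\le u+t$, while $R_Bu\ge u$ with equality on $B$. Both operations commute with decreasing limits. For $u\in\E_0\cap C(\overline D)$, balayage shows that $P_tu$ is maximal on $\{u>-t\}$ and $R_Bu$ is maximal outside $\overline B$. By continuous approximation, $(dd^cR_Bu)^n$ is supported in $\overline B$ for every $u\in\F$.

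\begin{proposition}\label{prop:elem}
Let $\ell$ be a multiplicative functional. Then
\begin{enumerate}
\item[(i)] $\ell\ge0$, $\ell(cu)=c\,\ell(u)$ for $c>0$, and $\|\ell\|<\infty$;
\item[(ii)] $\ell(u)\le\|\ell\|\,\tau(u)^{1/n}$;
\item[(iii)] if $\ell$ is centered at $\zeta$, then $\ell(u)\le\|\ell\|\,\big((dd^cu)^n(\{\zeta\})\big)^{1/n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (M1), $\ell(0)=0$ and $\ell$ is homogeneous for rational $c$. By (M2), it is then nonnegative and homogeneous for all $c>0$. Suppose $u_j\in\F_1$ and $\ell(u_j)\ge4^j$. Then $u=\sum_{j\ge1}2^{-j}u_j\in\F_1$ and $\ell(u)\ge2^j$ for every $j$, which is impossible. This proves (i), and so $\ell(u)\le\|\ell\|M(u)^{1/n}$.

For $u\in\E_0\cap C(\overline D)$ we have $tM(P_tu)=[u_t,(P_tu)^n]\le[u_t,u^n]$. By continuous approximation, for all $u\in\F$,
\begin{equation}\label{eq:Pt}
M(P_tu)\le t^{-1}[u_t,u^n]\longrightarrow\tau(u),\qquad t\to\infty.
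\end{equation}
Since $\ell(P_tu)=\ell(u)$, we get (ii).

For (iii), let $h=\max\{G_\zeta/t,-1\}$ and take a ball $B\ni\zeta$ with $h=-1$ on $\overline B$. Then $\ell(R_Bu)=\ell(u)$ and $M(R_Bu)=[h,(R_Bu)^n]\le[h,u^n]$. The last term tends to $(dd^cu)^n(\{\zeta\})$ as $t\to\infty$.
\end{proof}

The next statement gives the properties of Lelong--Demailly numbers that we need. Part (ii) is a form of Demailly's Lelong--Jensen formula.

\begin{proposition}\label{prop:LD}
Let $u,\vph\in\F$. Then
\begin{enumerate}
\item[(i)] $\nu(\cdot,\vph)$ is a multiplicative functional, and it is centered at $\zeta$ if $(dd^c\vph)^n$ is carried by $\{\zeta\}$;
\item[(ii)] $t^{-1}[u,\vph_t^n]$ decreases to $\nu(u,\vph)$ as $t\to\infty$;
\item[(iii)] $\nu(\cdot,\vph)$ is upper semicontinuous on $\F_1$;
\item[(iv)] $\nu(\max\{u,A\vph\},\vph)\ge\nu(u,\vph)-A^{1-n}\tau(u)$ for every $A>0$.
\end{enumerate}
\end{proposition}

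\begin{proof}
(i) The first claim follows from (\ref{eq:mono}). If $(dd^c\vph)^n$ is carried by $\{\zeta\}$, then by (\ref{eq:holder}) $\nu(u,\vph)$ is the mass of $dd^cu\wedge(dd^c\vph)^{n-1}$ at $\zeta$. If $u\le v+C$ near $\zeta$, then $w=\max\{u-C,v\}$ equals $v$ near $\zeta$. Hence $\nu(v,\vph)=\nu(w,\vph)\le\nu(u,\vph)$.

(ii) Let first $u,\vph\in\E_0\cap C(\overline D)$. The measures $dd^cu\wedge(dd^c\vph_t)^{n-1}$ and $dd^cu\wedge(dd^c\vph)^{n-1}$ agree on the open set $\{\vph>-t\}$. The complement of this set is compact, so they have equal total masses by Stokes' theorem. As $\vph_t=-t$ on the complement, we get $[u,\vph_t^n]=[\vph_t,u,\vph^{n-1}]$. By continuous approximation this holds in general, that is,
$$t^{-1}[u,\vph_t^n]=\int_D\min\{1,-\vph/t\}\,dd^cu\wedge(dd^c\vph)^{n-1}.$$
This implies (ii).

(iii) By (ii), it suffices to show that $u\mapsto\int u\,d\mu$ is continuous on $\F_1$ for $\mu=(dd^c\vph_t)^n$. This measure is finite and vanishes on pluripolar sets. By (\ref{eq:blocki}), $\F_1$ is bounded in $L^2(\mu)$. Let $u_j\to u$ in $\F_1$, and let $f$ be the weak limit in $L^2(\mu)$ of a subsequence. Suitable convex combinations $v_k$ of its tails converge to $f$ $\mu$-almost everywhere. They also converge to $u$ in $L^1_{loc}$, so $\limsup v_k=u$ outside a pluripolar set. Hence $f=u$ in $L^2(\mu)$.

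(iv) Put $v=A\vph$ and $m=\max\{u,v\}$. If the functions are continuous and bounded, then
$$(u-m)\big((dd^cv)^{n-1}-(dd^cm)^{n-1}\big)=0,$$
because $m=v$ on the open set $\{u<v\}$ and $m=u$ elsewhere. Applying $dd^c$ and using continuous approximation, we obtain in general
$$dd^c(u-m)\wedge(dd^cv)^{n-1}=dd^c(u-m)\wedge(dd^cm)^{n-1}.$$
Integration over $\{u+\vph=-\infty\}$ gives
$$A^{n-1}\big(\nu(u,\vph)-\nu(m,\vph)\big)=e(u,m^{n-1})-\tau(m)\le\tau(u).\qedhere$$
\end{proof}

\section{Representation theorem}\label{sec:repr}

The function representing $\ell$ will be found by maximizing $\ell$ on $\F_1$. Adding $sw$ to a competitor causes no difficulty. The following lemma provides a variation in the opposite direction.

\begin{lemma}\label{lem:sub}
Let $\vph,w\in\F$ satisfy $w\ge A\vph$ with $A>0$, and let $0<s<1/A$. Then there exists $\psi\in\F$ such that $\psi+sw\le\vph$ and
\begin{equation}\label{eq:sub}
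M(\psi)\le M(\vph)-ns(1-sA)^n\,\nu(w,\vph).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\vph,w\in\E_0\cap C(\overline D)$. Fix $t>0$ and put $p=\vph_t$ and $q=\max\{w,-At\}$, so that $q\ge Ap$. Let $h$ be the largest plurisubharmonic minorant of the continuous function $p-sq$. Then
$$p\le h\le p-sq\le(1-sA)p,$$
and in particular $h\in\E_0$. By balayage, $(dd^ch)^n$ is carried by the set $K=\{h+sq=p\}$.

Recall that bounded plurisubharmonic functions $a\le b$ satisfy $(dd^ca)^n\le(dd^cb)^n$ on $\{a=b\}$ \cite[Proposition 11.9]{D2}. Thus $(dd^ch)^n\le(dd^c(h+sq))^n\le(dd^cp)^n$ on $K$, and so $(dd^ch)^n\le(dd^cp)^n$ in $D$. Integrating the nonnegative function $p+t$ against these measures, we get
\begin{equation}\label{eq:sub1}
tM(h)-[p,h^n]\le tM(p)-[p^{n+1}].
\end{equation}

Put $b_k=[p-h,h^k,p^{n-k}]$ for $0\le k\le n$. By (\ref{eq:psd}),
$$b_k-b_{k+1}=[p-h,p-h,h^k,p^{n-k-1}]\ge0.$$
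Since $p-h=sq$ on $K$ and $h\le(1-sA)p$,
$$b_n=s[q,h^n]\ge s(1-sA)^n[q,p^n].$$
The measure $(dd^cp)^n$ is carried by $\{\vph\ge-t\}$, where $q=w$. Therefore
$$[p^{n+1}]-[p,h^n]=b_0+\dots+b_{n-1}\ge ns(1-sA)^n[w,p^n].$$
Combining this with (\ref{eq:sub1}), we have found $h\in\F$ with
\begin{equation}\label{eq:sub2}
h+sw\le\vph_t,\qquad M(h)\le M(\vph)-ns(1-sA)^n\,t^{-1}[w,\vph_t^n].
\end{equation}

For general $\vph$ and $w$, take continuous approximations $\vph^{(j)}$ and $w^{(j)}$. We may assume $w^{(j)}\ge A\vph^{(j)}$, after replacing $w^{(j)}$ by the maximum of the two. The corresponding functions $h$ have bounded masses, so a subsequence converges in $L^1_{loc}$. By the lower semicontinuity of $M$, the limit satisfies (\ref{eq:sub2}). Now let $t\to\infty$, extract a convergent subsequence again, and use Proposition~\ref{prop:LD}(ii).
\end{proof}

\begin{lemma}\label{lem:var}
Let $\ell$ be a multiplicative functional with $\|\ell\|=1$. Let $\vph\in\F_1$ satisfy $\ell(\vph)\ge1-\eps$, where $\eps\ge0$. Then
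$$|\ell(w)-\nu(w,\vph)|\le2^n\sqrt s+\eps/s$$
for all $w\in\F_1$ and $0<s<1$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(w,\vph)$. All mixed residual masses of $\vph$ and $w$ are at most $1$. By Proposition~\ref{prop:elem}(ii),
$$1-\eps+s\ell(w)\le\tau(\vph+sw)^{1/n}\le(1+ns\nu+2^ns^2)^{1/n}\le1+s\nu+2^ns^2.$$
This gives the upper bound for $\ell(w)$.

For the lower bound, put $A=s^{-1/2}$, $w'=\max\{w,A\vph\}$ and $\nu'=\nu(w',\vph)$. By Proposition~\ref{prop:LD}(iv), $\nu-\sqrt s\le\nu'\le1$. Let $\psi$ be given by Lemma~\ref{lem:sub} for $\vph$ and $w'$. Then
$$1-\eps\le\ell(\psi)+s\ell(w')\le M(\psi)^{1/n}+s\ell(w)\le1-s(1-\sqrt s)^n\nu'+s\ell(w).$$
Hence $\ell(w)\ge\nu'-n\sqrt s-\eps/s\ge\nu-(n+1)\sqrt s-\eps/s$.
\end{proof}

The induction in the next proof is modelled on B\l ocki's uniqueness argument \cite{Bl3}.

\begin{lemma}\label{lem:uniq}
A nonzero multiplicative functional attains its maximum on $\F_1$ at no more than one point.
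\end{lemma}

\begin{proof}
Let $\|\ell\|=1=\ell(\vph_1)=\ell(\vph_2)$ with $\vph_1,\vph_2\in\F_1$. The measures $\mu_k=(dd^c\vph_1)^{n-k}\wedge(dd^c\vph_2)^k$ have total masses at most $1$. On the other hand, $\tau(\vph_1+\vph_2)\ge2^n$ by Proposition~\ref{prop:elem}(ii). So every $\mu_k$ is a probability measure carried by $S=\{\vph_1+\vph_2=-\infty\}$.

Let $E\subset S$ be a Borel set, $a=\mu_0(E)$, $b=\mu_n(E)$, and $\theta=k/n\in(0,1)$. By (\ref{eq:holder}),
$$1=\mu_k(E)+\mu_k(S\setminus E)\le a^{1-\theta}b^\theta+(1-a)^{1-\theta}(1-b)^\theta\le1.$$
Equality forces $a=b=\mu_k(E)$. Thus all the $\mu_k$ coincide.

Put $x=\vph_1-\vph_2$ and fix $\rho\in\E_0$. We claim that for $1\le k\le n-1$,
\begin{equation}\label{eq:ind}
[x,x,\rho^k,\Phi]=0
\end{equation}
for every list $\Phi$ of $n-1-k$ entries taken from $\{\vph_1,\vph_2\}$. For $k=1$, the left hand side is the integral of $-\rho$ against some $\mu_j-2\mu_{j+1}+\mu_{j+2}=0$. Suppose (\ref{eq:ind}) holds for some $k<n-1$, and let $\Phi'$ be such a list of length $n-2-k$. By (\ref{eq:psd}) and the Cauchy--Schwarz inequality, $[x,x,\rho^k,\vph_i,\Phi']=0$ implies $[x,\rho,\rho^k,\vph_i,\Phi']=0$ for $i=1,2$. The difference of these two equalities is (\ref{eq:ind}) for $k+1$.

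Thus $[x,x,\rho^{n-1}]=0$. One more application of the Cauchy--Schwarz inequality gives $\int_Dx\,(dd^c\rho)^n=0$. Every nonnegative continuous density with compact support equals $(dd^c\rho)^n$ for some $\rho\in\E_0$ \cite{Bl2}. Hence $x=0$ almost everywhere, and $\vph_1=\vph_2$.
\end{proof}

\begin{theorem}\label{theo:main}
For every multiplicative functional $\ell$ on $\F$ there exists a unique $\vph\in\G$ such that
$$\ell(u)=\int_{\{\vph=-\infty\}}dd^cu\wedge(dd^c\vph)^{n-1},\qquad u\in\F.$$
It satisfies $\|\ell\|=\tau(\vph)^{(n-1)/n}$. If $\ell\ne0$, then $\tau(\vph)^{-1/n}\vph$ is the only point where $\ell$ attains its maximum on $\F_1$. The functional is centered at $\zeta$ if and only if $(dd^c\vph)^n=\tau(\vph)\,\delta_\zeta$.
\end{theorem}

\begin{proof}
The zero functional is represented by $\vph=0$. Otherwise, by scaling, we may assume $\|\ell\|=1$. Take $\vph_j\in\F_1$ with $\ell(\vph_j)\to1$. By Lemma~\ref{lem:var}, $\nu(\cdot,\vph_j)\to\ell$ uniformly on $\F_1$. By Proposition~\ref{prop:LD}(iii), $\ell$ is therefore upper semicontinuous on the compact set $\F_1$, and it attains its maximum at some $\vph$. Lemma~\ref{lem:var} with $\eps=0$ and $s\to0$ gives $\ell=\nu(\cdot,\vph)$. Moreover, $1=\ell(\vph)=\tau(\vph)\le M(\vph)\le1$, so $\vph\in\G$.

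For any nonzero $\psi\in\G$, inequality (\ref{eq:holder}) shows that $\nu(\cdot,\psi)$ has norm $\tau(\psi)^{(n-1)/n}$, and that the norm is attained at $\tau(\psi)^{-1/n}\psi$. So uniqueness follows from Lemma~\ref{lem:uniq}. The last assertion follows from Proposition~\ref{prop:elem}(iii), applied to $u=\vph$, and Proposition~\ref{prop:LD}(i).
\end{proof}

The theorem tells us how much of a singularity multiplicative functionals can detect. Let $g_u=(\lim_{t\to\infty}P_tu)^*$ be the {\it residual function} of $u\in\F$; see \cite{R3}, \cite{ACLR}.

\begin{corollary}\label{cor:res}
For $u,v\in\F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g_u=g_v$;
\item[(ii)] $\ell(u)=\ell(v)$ for every multiplicative functional $\ell$;
\item[(iii)] $\tau(u)=\tau(v)=\nu(v,u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{theo:main}, every $\ell$ is upper semicontinuous on sets of bounded mass. Since $\ell(P_tu)=\ell(u)$ and $g_u\ge u$, it follows that $\ell(g_u)=\ell(u)$. Hence (i) implies (ii).

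If (ii) holds, then $\nu(v,u)=\tau(u)$, and (\ref{eq:holder}) gives $\tau(u)\le\tau(v)$. By symmetry we get (iii).

Assume (iii). By (\ref{eq:Pt}), $M(g_u)$ and $M(g_v)$ are at most $\tau(u)$. If $\tau(u)=0$, both functions are zero. Otherwise we may take $\tau(u)=1$. Then $\nu(\cdot,u)$ has norm at most $1$ and equals $1$ at $g_u,g_v\in\F_1$. Lemma~\ref{lem:uniq} gives (i).
\end{proof}

\begin{remarks}
(1) The implication (iii)$\Rightarrow$(i) is a plurisubharmonic form of the Teissier--Rees--Sharp theorem on equality in the Minkowski inequality for multiplicities.

(2) Any mixed mass $u\mapsto e(u,\vph_2,\dots,\vph_n)$ is the Lelong--Demailly number of a single function in $\G$. So is any sum $\nu(\cdot,\vph_1)+\nu(\cdot,\vph_2)$. This gives $\G$ an analogue of the Blaschke addition of convex bodies.

(3) The theorem concerns the class $\F$, which contains representatives of all isolated singularities and of many others. It says nothing about functionals that vanish on $\F$, such as the generic Lelong number along a hypersurface.
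\end{remarks}

\section{Tropically linear functionals and valuations}\label{sec:lin}

For nonzero $\vph\in\G$ and $u\in PSH^-(D)$, $u\not\equiv-\infty$, we define the relative type by
$$\sigma(u,\vph)=\max\{c\ge0:\ u\le c\vph\}.$$
For $\vph=G_\phi$ this is the type relative to the maximal weight $\phi$. It is tropically additive, and $\nu(u,\vph)\ge\tau(\vph)\,\sigma(u,\vph)$ for $u\in\F$. The next lemma shows that it satisfies (M2).

\begin{lemma}\label{lem:dom}
Let $\vph\in\G$ be nonzero and $u\in PSH^-(D)$. If $\nu(\max\{u,\vph\},\vph)=\tau(\vph)$, then $u\le\vph$. This applies, in particular, if $u\le\vph+C$ in $D$, or if $(dd^c\vph)^n$ is carried by $\{\zeta\}$ and $u\le\vph+O(1)$ near $\zeta$.
\end{lemma}

\begin{proof}
We may assume $\tau(\vph)=1$. Then both $\vph$ and $\max\{u,\vph\}$ maximize $\nu(\cdot,\vph)$ on $\F_1$, so they are equal. The particular cases follow from Proposition~\ref{prop:LD}(i).
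\end{proof}

We call a nonzero $\vph\in\G$ {\it indecomposable} if $\nu(\cdot,\vph)=\nu(\cdot,\vph_1)+\nu(\cdot,\vph_2)$ with $\vph_1,\vph_2\in\G$ holds only when $\vph_1$ and $\vph_2$ are multiples of $\vph$.

\begin{theorem}\label{theo:linear}
For a nonzero $\vph\in\G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma(\cdot,\vph)$ is tropically multiplicative on $\F$;
\item[(ii)] $\nu(\cdot,\vph)$ is tropically additive on $\F$;
\item[(iii)] $\nu(u,\vph)=\tau(\vph)\,\sigma(u,\vph)$ for all $u\in\F$;
\item[(iv)] $\vph$ is indecomposable.
\end{enumerate}
In this case $(dd^c\vph)^n$ is carried by one point. Every nonzero tropically linear functional on $\F$ that satisfies {\rm(M2)} is the type relative to a unique indecomposable function.
\end{theorem}

\begin{proof}
Normalize $\tau(\vph)=1$ and write $\ell=\nu(\cdot,\vph)$. Clearly, (iii) implies (i) and (ii).

If (i) holds, then $\sigma(\cdot,\vph)$ is a multiplicative functional. Since $\sigma(u,\vph)^n\le M(u)$, it has norm $1$ and is maximized at $\vph$. Theorem~\ref{theo:main} gives (iii).

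If (ii) holds and $\ell(u)=c>0$, then $\ell(\max\{u/c,\vph\})=1$. By Lemma~\ref{lem:dom}, $u\le c\vph$. This gives (iii).

Assume (iii), and let $\ell=\ell_1+\ell_2$ with multiplicative $\ell_i$. Then $\ell_i(u)\ge\sigma(u,\vph)\,\ell_i(\vph)$ for $i=1,2$, and the sum of these two inequalities is an equality. So each $\ell_i$ is a multiple of $\ell$, which gives (iv).

Assume (iv). The differences of functions from $\F$, defined almost everywhere, form a vector lattice $V$, because
$$\max\{v_1-u_1,v_2-u_2\}=\max\{v_1+u_2,v_2+u_1\}-(u_1+u_2).$$
The formula $L(v-u)=\ell(u)-\ell(v)$ defines a positive linear functional on $V$ that vanishes on bounded elements. Given $u,v\in\F$, put $m=\max\{u,v\}$, $x=m-u$ and $y=m-v$, so that $x,y\ge0$ and $\min\{x,y\}=0$. The function $L'(f)=\sup_kL(\min\{f,kx\})$ is additive on nonnegative $f\in V$, and it extends to a linear functional with $0\le L'\le L$. Both $w\mapsto L'(-w)$ and $w\mapsto(L-L')(-w)$ are multiplicative functionals. By Theorem~\ref{theo:main} and (iv), $L'=cL$ for some $c$. Since $L'(x)=L(x)$ and $L'(y)=0$, either $L(x)=0$ or $L(y)=0$. This means $\ell(m)=\min\{\ell(u),\ell(v)\}$, which is (ii).

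Suppose these conditions hold, and let $B\Subset D$ be a ball with $(dd^c\vph)^n(B)>0$. Then $\ell(R_B\vph)>0$, so $R_B\vph\le c\vph$ for some $c>0$. By (\ref{eq:mono}), $c^n(dd^c\vph)^n\le(dd^cR_B\vph)^n$, and the latter measure is supported in $\overline B$. As $B$ can be arbitrarily small, the support of $(dd^c\vph)^n$ is a point.

The last assertion follows from Theorem~\ref{theo:main} and (iii), after rescaling $\vph$. The function is unique because it is the largest one of type at least $1$.
\end{proof}

For a maximal weight $\phi$, linearity on $\F$ implies linearity on all plurisubharmonic germs. Indeed, let $u$ and $v$ be negative germs. The weights $u'=\max\{u,A\phi\}$ and $v'=\max\{v,A\phi\}$ satisfy $u'+v'\le\max\{u+v,A\phi\}$. Hence $\min\{\sigma(u+v,\phi),A\}\le\sigma(u,\phi)+\sigma(v,\phi)$ for every $A$, and the opposite inequality for $\sigma(u+v,\phi)$ always holds.

Now let $\mu$ be a valuation on the ring of holomorphic germs at $\zeta$, with values in $[0,\infty]$. We assume that it is centered, that is, $0<\mu(\mathfrak m)<\infty$ for the maximal ideal $\mathfrak m$. By \cite[Section 5]{BFJ1}, it extends to a tropically linear functional on plurisubharmonic germs, with values in $[0,\infty]$, which increases with the singularity and satisfies $\mu(\log|f|)=\mu(f)$. The value $\mu(u)$ is the supremum, over the quasimonomial retractions $\mu'\le\mu$, of $\lim k^{-1}\mu'(\mathcal J(ku))$, where $\mathcal J$ denotes the multiplier ideal.

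\begin{corollary}\label{cor:val}
A centered valuation $\mu$ has the form $\mu(f)=\sigma(\log|f|,\vph)$ with $\vph\in MW_\zeta$ if and only if $\mu\le C\ord_\zeta$ for some $C$. In that case $\vph$ can be chosen so that $\sigma(\cdot,\vph)$ is tropically linear.
\end{corollary}

\begin{proof}
If $\mu$ has this form, then $\vph\ge c\log|z-\zeta|+O(1)$ for some $c>0$, since $\mu$ is centered. Such a maximal weight has positive Lelong number $\nu_\vph$, and $\mu(f)\le\nu_\vph^{-1}\ord_\zeta f$ \cite[Section 3]{R1}.

Conversely, let $\mu\le C\ord_\zeta$. Since $k^{-1}\ord_\zeta\mathcal J(ku)$ tends to the Lelong number $\nu_u$, we have $\mu(u)\le C\nu_u<\infty$. By Theorems~\ref{theo:main} and \ref{theo:linear}, $\mu=\sigma(\cdot,\vph)$ on $\F$ for some $\vph\in\G$ with pole $\zeta$. Then $G_\zeta\le\mu(\mathfrak m)\,\vph$, so $\vph\in MW_\zeta$. The two functionals agree on the weights $\max\{\log|f|,N\log|z-\zeta|\}$, and it remains to let $N\to\infty$.
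\end{proof}

\section{Linear functionals that are not valuations}\label{sec:exotic}

Let $0\in D$. In this section $|\cdot|$ is the maximum norm, and $z=(z',z'')\in\C^2\times\C^{n-2}$; for $n=2$, the terms with $z''$ are omitted. Let $\A$ be the collection of weights
$$\phi=\max\{c\log|F(z')|,\ \log|z''|\},$$
where $c>0$ is rational and $F:(\C^2,0)\to(\C^2,0)$ is a holomorphic germ with an isolated zero. Such a weight is maximal, and its residual mass is $c^2N$, where $N$ is the multiplicity of $F$.

We call $\phi$ {\it directional} if the ideal generated by the components of $F$ is curvilinear, that is, equal to $(y_1^N,y_2)$ in some local coordinates on $\C^2$. In that case
\begin{equation}\label{eq:dir}
\phi=\max\{cN\log|y_1|,\ c\log|y_2|,\ \log|z''|\}+O(1),
\end{equation}
so $\phi$ is one of Kiselman's weights \cite{K} in these coordinates.

We use Brian\c con's theorem \cite{Br}: the curvilinear ideals are dense among the ideals of colength $N$ in $\C\{z_1,z_2\}$, regarded as subspaces of $\C\{z_1,z_2\}/\mathfrak m^N$. Convergence of Green functions under deformations of complete intersections was studied in \cite{MRST}. The idea of lowering the Lelong number step by step, at constant Monge--Amp\`ere mass, is from \cite{LX}.

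\begin{lemma}\label{lem:merge}
Given $\phi\in\A$, $T>0$ and $0<\eps<1$, there exists a directional $\tilde\phi\in\A$ with the same $c$ and $N$ such that
$$G_{\tilde\phi}\le(1-\eps)\max\{G_\phi,-T\}\ \text{ in }D,\qquad G_{\tilde\phi}\ge(1+\eps)G_\phi\ \text{ on }D\cap\{|z|\ge\eps\}.$$
\end{lemma}

\begin{proof}
Take a small polydisc $U=U'\times U''\Subset D\cap\{|z|<\eps\}$ centered at $0$, such that $F$ is holomorphic near $\overline{U'}$ and vanishes there only at $0$. Let curvilinear ideals $I_k$ of colength $N$ converge to the ideal of $F$. They contain $\mathfrak m^N$, so there are maps $F_k$ with components in $I_k$ such that $F_k-F$ is a polynomial map of degree less than $N$ tending to $0$.

For large $k$, $F_k$ has $N$ zeros in $\overline{U'}$, counted with multiplicities. Its multiplicity at $0$ is at least the colength $N$ of $I_k$. So $0$ is its only zero, and its components generate $I_k$. The corresponding weights $\phi_k\in\A$ are thus directional, and $e^{\phi_k}\to e^\phi$ uniformly on $\overline U$.

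Write $G=G_\phi$ and $G_k=G_{\phi_k}$. Choose $C$ so that $|G-\phi|\le C$ on $\overline U\setminus\{0\}$, $G\ge-C$ outside $U$, and $\phi_k\ge-C$ on $\partial U$ for large $k$. By the maximality of $\phi_k$, we have $G_k\le\phi_k+C$ in $U$. Fix $t\ge\max\{T,(2C+1)/\eps\}$. For large $k$, we get $G_k\le2C+1-t\le-(1-\eps)t$ on $\{G\le-t\}\subset U$. The first inequality now follows from (\ref{eq:MP}).

For the second, choose $b$ so that, for all large $k$, $\phi_k-b<0$ on $\overline U$ and $\phi_k-b<(1+\eps)G$ near $\partial U$. On a fixed, sufficiently small sphere $\{|z|=r\}$ and near it, $\phi_k-b>(1+\eps)G$ for large $k$. Consider the function equal to $(1+\eps)G$ outside $U$, to $\phi_k-b$ on $\{|z|\le r\}$, and to the maximum of the two in between. It belongs to $PSH^-(D)$, so it is at most $G_k$.
\end{proof}

\begin{theorem}\label{theo:exotic}
There exist indecomposable solutions $\vph\in\F$ of $(dd^c\vph)^n=\delta_0$ of each of the following two kinds:
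\begin{enumerate}
\item[(a)] $\vph$ is a maximal weight with zero Lelong number;
\item[(b)] $\nu(\vph,\phi)=0$ for every weight $\phi$ at $0$, and $\sigma(\vph,\phi)=0$ for every $\phi\in MW_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct directional weights $\phi_j\in\A$, with data $c_j$, $N_j$ and Green functions $G_j=G_{\phi_j}$, starting from $\phi_1=\log|z|$.

\medskip\noindent
{\it Choice of a level.} Suppose $\phi_j$ is given. Let $\Delta(t)$ be the closed polydisc, in the coordinates of (\ref{eq:dir}), on which the maximum in (\ref{eq:dir}) is at most $-t$. It is defined for $t\ge t_0$, say. For $u\in PSH^-(D)$, $u\not\equiv-\infty$, let $S(t)$ be the supremum of $u$ on $\Delta(t)$, and let $m(t)$ be its mean on the distinguished boundary. Harnack's inequality for $u-S(t)$ and the convexity of $S$ give
$$0\le S(t)-m(t)\le C\big(S(t)-S(t+1)\big)\le C\,\frac{|S(t)|}{t-t_0},$$
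with $C$ independent of $u$ and $t$. We can therefore fix $t_j\ge j$, larger than the previous levels, such that $\Delta_j=\Delta(t_j)$ and the corresponding mean $m_j$ satisfy
\begin{gather}
\{G_j\le-2t_j\}\subset\Delta_j\subset\{G_j\le-t_j/2\}\cap\{|z|<1/j\},\label{eq:c1}\\
(1+1/j)\sup_{\Delta_j}u\le m_j(u)\le\sup_{\Delta_j}u\quad\text{for all }u\in PSH^-(D),\label{eq:c2}\\
\sup_{\Delta_j}\log|z|\ge-2t_j/(c_jN_j).\label{eq:c3}
\end{gather}

\medskip\noindent
{\it The next weight.} Let $F=(F_1,F_2)$ be the map defining $\phi_j$. We first define an auxiliary weight $\phi_j^\sharp\in\A$.

In case (a), $\phi_j^\sharp$ is the same function as $\phi_j$, written with the data $c_j/2$ and $(F_1^2,F_2^2)$.

In case (b), put
$$\chi_j=\max\{j\log|z_1|,\ j^{-1}4^{-j}\log|z_2|\}.$$
Its residual mass in $\C^2$ is $4^{-j}$. Up to a bounded term, $c_j\log|F|+\chi_j$ is a rational multiple of $\log|I|$ for an $\mathfrak m$-primary ideal $I$. Passing to a reduction of $I$ with two generators, we obtain $\phi_j^\sharp\in\A$ with
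$$\phi_j^\sharp=\max\{c_j\log|F|+\chi_j,\ \log|z''|\}+O(1).$$
By (\ref{eq:holder}) in dimension two, the square root of its residual mass exceeds that of $\phi_j$ by at most $2^{-j}$.

In both cases $G_{\phi_j^\sharp}\le G_j$. Let $\phi_{j+1}$ be given by Lemma~\ref{lem:merge} for $\phi_j^\sharp$, with $T=t_j$ and $\eps=4^{-j}$. Then $1\le M(G_j)\le4$ for all $j$, and
\begin{equation}\label{eq:nest}
G_{j+1}\le(1-4^{-j})\max\{G_{\phi_j^\sharp},-t_j\}\le(1-4^{-j})\max\{G_j,-t_j\}.
\end{equation}
Let $\psi\in\F$ be the limit in $L^1_{loc}$ of a subsequence of $(G_j)$. Iterating (\ref{eq:nest}), we get
\begin{equation}\label{eq:psi}
\psi\le\tfrac12\max\{G_j,-t_j\}\quad\text{for all }j.
\end{equation}

\medskip\noindent
{\it The functional.} For $u\in\F$, put $\ell_j(u)=-t_j^{-1}\sup_{\Delta_j}u$. By (\ref{eq:c1}) and (\ref{eq:MP}),
\begin{equation}\label{eq:lj}
u\le\tfrac12\,\ell_j(u)\max\{G_j,-2t_j\}.
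\end{equation}
Truncation does not change the total mass of $G_j$, so $\ell_j(u)\le2M(u)^{1/n}$. Let $\ell(u)$ be the limit of $\ell_j(u)$ along a fixed free ultrafilter.

The functional $\ell$ is tropically additive, because each $\ell_j$ is. It is tropically multiplicative by (\ref{eq:c2}), and centered at $0$ by (\ref{eq:c1}). It is nonzero, since (\ref{eq:c1}) and (\ref{eq:psi}) give $\ell(\psi)\ge1/4$. By Theorems~\ref{theo:main} and \ref{theo:linear}, there are $\kappa>0$ and an indecomposable $\vph$ with $(dd^c\vph)^n=\delta_0$ such that
$$\ell=\kappa\,\nu(\cdot,\vph)=\kappa\,\sigma(\cdot,\vph).$$

\medskip\noindent
{\it Case} (a). The second inequality of Lemma~\ref{lem:merge} gives $G_k\ge2G_j$ on $D\cap\{|z|\ge4^{-j}\}$ for $k\ge j$. So $\psi$ is locally bounded outside $0$. Since $\psi\le\vph/(4\kappa)$, the same is true of $\vph$, and $\vph\in MW_0$.

Here $c_jN_j=2^{j-1}$. By (\ref{eq:c3}), $\ell$ vanishes on the pluricomplex Green function $G_0$ with pole $0$. The Lelong number $\nu_\vph$ satisfies $\vph\le\nu_\vph G_0$, so (\ref{eq:mono}) gives $\nu_\vph^{n-1}\le\nu(G_0,\vph)=0$.

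\medskip\noindent
{\it Case} (b). Choose $r>0$ so that $D$ contains the points $p=(\lambda,0,\dots,0)$ with $|\lambda|<r$. On this disc $\phi_j^\sharp\le j\log|\lambda|+O(1)$ near $0$, so $G_{\phi_j^\sharp}(p)\le j\log(|\lambda|/r)$. By (\ref{eq:nest}), $G_j(p)\to-\infty$. It now follows from (\ref{eq:lj}) that every $u\in\F$ with $\ell(u)>0$ is identically $-\infty$ on the disc.

Let $\phi$ be a weight at $0$. We may assume that $\phi\in\F$ and that it is locally bounded on $D\setminus\{0\}$. By the above, $e(\phi,\vph^{n-1})=0$. By (\ref{eq:logconv}), $e(\phi^k,\vph^{n-k})=0$ for $1\le k\le n-1$. In particular, $\nu(\vph,\phi)=0$. Finally, for $\phi\in MW_0$ we have $\tau(G_\phi)\,\sigma(\vph,\phi)\le\nu(\vph,G_\phi)=0$.
\end{proof}

\begin{remarks}
(1) In case (a), the type $\sigma(\cdot,\vph)$ is tropically linear on all plurisubharmonic germs at $0$. It takes the value $1$ on $\vph$, whose multiples all have trivial multiplier ideals. So it is not the extension of any valuation.

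(2) Two extremal functions are attached to a germ $u$ in \cite{R1}. The type-greenification $h_{u,0,D}$ is the envelope of the functions in $PSH^-(D)$ whose types relative to all maximal weights are at least those of $u$. The complete greenification $g_{u,0,D}$ is the regularized envelope of those that are at most $u+O(1)$ near $0$. They are shown there to coincide when $u$ has an isolated singularity, and when $u=\log|f|$ for a holomorphic function $f$. For the function $\vph$ of case (b), $h_{\vph,0,D}\equiv0$, while $g_{\vph,0,D}=\vph$ by Lemma~\ref{lem:dom}. Thus weights with isolated singularity can miss a whole unit of residual mass, and the larger class $\G$ is needed both in Theorem~\ref{theo:main} and in Corollary~\ref{cor:res}.
\end{remarks}

\end{document}
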